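\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\bfb}{\mathbf b}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

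\begin{document}

\title[Analyticity and Shallow Neural Approximation]{Nonlinear Parabolic Equations with Spectral Barron Data: Analyticity Characterizes Shallow Neural Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the semilinear fractional parabolic equations with an isotropic nonlinearity $F(v,|\nabla v|)$ for which two-layer networks overcome the curse of dimensionality on spectral Barron data.
Under a one-sided Lipschitz condition that ensures global existence, this happens if and only if $F$ is real analytic.
For analytic $F$, cosine networks of width $n$ approximate the solution with error $Cn^{-\alpha}$, for data of any size and on any finite horizon, with $C$ and $\alpha$ independent of the dimension $d$.
For every other $F$, width polynomial in $d$ and the inverse accuracy is insufficient on the unit cube, whatever the activations and weights.
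If $F$ has a corner, inverse-polynomial accuracy requires width $2^{d/2-4}$.

We also prove two equivalences for general translation-invariant solution operators with a mild stability property.
Polynomial width suffices exactly when the solution depends analytically on the data, with a radius independent of the dimension.
Barron's rate $n^{-1/2}$ holds uniformly in the dimension exactly when the perturbation series converges in the Barron norm.
Consequences include exponential lower bounds for optimal stopping, uncertain volatility, and first-order Hamilton--Jacobi equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and analytic motivation}

Consider the initial-value problem
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_tv=\Delta^{\gamma/2}v+F(v,|\nabla v|)+\bfb\cdot\nabla v+cv+f&\text{in }(0,T)\times\bR^d,\\
v(0,\cdot)=v_0&\text{in }\bR^d,
\end{cases}
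\end{equation}
where $0<\gamma\le2$ and $\Delta^{\gamma/2}$ has symbol $-|\xi|^\gamma$.
This class contains the Allen--Cahn equation, viscous Hamilton--Jacobi equations, and pricing equations with piecewise linear nonlinearities.
For $F=0$, Choi, Lim, Seo, Sim, and Song \cite{CLSSS} bounded the spectral Barron norm of $v$ in terms of the Barron norms of the data, uniformly in $d$.
Barron's sampling argument \cite{Barron} then produces two-layer networks of width $n$ with error $O(n^{-1/2})$.

The purpose of such estimates is to show that shallow networks can represent solutions in high dimension.
Many of the equations for which this matters are nonlinear, and for these the available Barron estimates require a short horizon, small data, or a large discount.
This leaves two questions.
\begin{enumerate}
\item For which equations does accuracy $\eps$ require only a width polynomial in $d$ and $1/\eps$?
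\item Are the smallness conditions needed for the rate $n^{-1/2}$, or only for its known proofs?
\end{enumerate}
We answer both by necessary and sufficient conditions.

There is an obstacle in each direction.
Large solutions are controlled by the maximum principle, which says nothing about Fourier $L^1$ norms.
In fact, dimension-independent Barron estimates turn out to be false for the standard nonlinear examples, so the upper bound must avoid them.
On the other hand, a large Barron norm does not by itself exclude good approximation.
A lower bound has to cover all activations and arbitrarily large weights.

\subsection{Main results}\label{sec:main}

Write $\la\xi\ra:=1+|\xi|$.
For $s\ge0$, let $\cB^s(\bR^d)$ consist of the functions
\[
u(x)=\int\ee^{\ii\xi\cdot x}\,\hat u(\dd\xi),\qquad\|u\|_{\cB^s}:=\int\la\xi\ra^s\,|\hat u|(\dd\xi)<\infty,
\]
where $\hat u$ is a complex measure.
Let $\cB^{0,s}(T)$ consist of the restrictions to $[0,T]\times\bR^d$ of the functions $\int\ee^{\ii(\tau t+\xi\cdot x)}\hat V(\dd\tau,\dd\xi)$, normed by the infimum of $\int\la\xi\ra^s\,\dd|\hat V|$ over all such representations.
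These are versions of the spaces of \cite{CLSSS} in which measures replace densities; see Remark~\ref{rem:density}.

Let $\Sigma_n^\sigma$ be the set of networks $\sum_{j=1}^na_j\sigma(w_j\cdot x+\vartheta_j)$ with real parameters.
Lower bounds will be proved for the larger class of \emph{ridge sums}
\[
\cR_n:=\Big\{\sum_{j=1}^n\phi_j(w_j\cdot x):\ w_j\text{ arbitrary},\ \phi_j:\bR\to\bR\text{ Borel and locally bounded}\Big\}.
\]
For space--time functions, the variable $x$ is replaced by $(t,x)$.
For a probability measure $\mu$, set
\[
E_n(G;\mu):=\inf_{\Phi\in\cR_n}\|G-\Phi\|_{L^2(\mu)}.
\]
We write $Q_L^d:=(-L,L)^d$ and $Q^d:=Q_1^d$.
Cubes and cylinders always carry \emph{normalized} Lebesgue measure, and $E_n(G;Q)$ refers to that measure.
An error bound $Cd^\nu n^{-\alpha}$ with $\alpha>0$ says that accuracy $\eps$ is reached with width polynomial in $d$ and $1/\eps$.
Unless stated otherwise, constants do not depend on $d$, $n$, $L$, or $\mu$.

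\subsubsection{\textbf{Nonlinear fractional parabolic equations.}}
Fix $T>0$, $0<\gamma\le2$, and $s\ge1$, and put $\iota:=\mathbf 1_{\{\gamma>1\}}$.

\begin{assumption}\label{ass:F}
The function $F=F(a,p)$ is locally Lipschitz on $\bR^2$ and even in $p$, and there is $K_F\ge0$ such that
\[
F(a',p)-F(a,p)\le K_F(a'-a)\qquad\text{for }a'\ge a,\ p\in\bR.
\]
If $\gamma\le1$, then $F$ does not depend on $p$, and $\bfb=0$.
\end{assumption}

This allows globally Lipschitz $F$, the Allen--Cahn term $a-a^3$, and Hamiltonians $H(p)$ of any growth.
Let $\cD_R^d$ be the set of real data $(v_0,\bfb,c,f)$ with
\[
\|v_0\|_{\cB^s}+\|\bfb\|+\|c\|_{\cB^{0,1}(T)}+\|f\|_{\cB^{0,1}(T)}\le R,\qquad\|\bfb\|^2:=\sum_{j=1}^d\|b_j\|^2_{\cB^{0,1}(T)}.
\]
For such data, \eqref{eq:PDE} has a unique mild solution on $[0,T]$ (Lemma~\ref{lem:wellposed}).

\begin{thm}[Characterization by analyticity]\label{thm:PDE}
Under Assumption~\ref{ass:F}, the following are equivalent.
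\begin{enumerate}
\item[(i)] $F$ is real analytic on $\bR^2$.
\item[(ii)] For every $R>0$ there are $C,\alpha>0$ with the following property. For all $d,n\ge1$, all data in $\cD_R^d$, and every probability measure $\mu$ on $[0,T]\times\bR^d$, some $\Phi\in\Sigma_n^{\cos}$ satisfies
\[
\|v-\Phi\|_{L^2(\mu)}+\iota\|\nabla v-\nabla\Phi\|_{L^2(\mu)}\le Cn^{-\alpha}.
\]
\item[(iii)] For every $R>0$ there are $C,\nu,\alpha>0$ such that, whenever $\bfb=0$, $c=f=0$, and $\|v_0\|_{\cB^s}\le R$,
\[
E_n\big(v;(0,T)\times Q^d\big)\le Cd^\nu n^{-\alpha}\qquad\text{for all }d,n\ge1.
\]
\end{enumerate}
\end{thm}

Thus no $C^\infty$ or Gevrey condition on $F$ that falls short of analyticity gives polynomial width, and raising the regularity index $s$ of the data does not help.

For nonsmooth $F$ the failure is exponential.
We say that $g$ has a \emph{corner} at $0$ if, near $0$, its second derivative is a finite measure with an atom at $0$.
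Examples are convex, concave, or piecewise $C^2$ continuous functions that are not differentiable at $0$.
By a \emph{section} of $F$ we mean a function $z\mapsto F(a,p+z)$ with $a,p\in\bR$, or a function $z\mapsto F(a+z,p)$ with $a\in\bR$ and $p>0$.

\begin{thm}[Exponential width]\label{thm:corner}
Suppose that Assumption~\ref{ass:F} holds and that some section of $F$ has a corner at $0$.
There are $R,C>0$ such that, for every large $d$, some real $v_0$ with $\|v_0\|_{\cB^s}\le R$ has a solution, for $\bfb=0$ and $c=f=0$, satisfying
\[
E_n\big(v;(0,T)\times Q^d\big)\ge d^{-C}\qquad\text{for all }n\le2^{d/2-4}.
\]
\end{thm}

This applies to $F=|v|$, $F=\max\{v,0\}$, and $F=\pm|\nabla v|$.
The next result shows that the exponent in Theorem~\ref{thm:PDE}(ii) has to depend on $R$, unlike the exponent $1/2$ of the linear theory.

\begin{thm}[Degeneration of the exponent]\label{thm:rigid}
Let Assumption~\ref{ass:F} hold.
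Suppose that $F=F(a)$ is not affine, or that $\gamma=2$ and $F=\pm p^2$.
Then no single $\alpha>0$ satisfies Theorem~\ref{thm:PDE}\textup{(ii)} for all $R$.
This remains true if $\bfb=0$, $c=f=0$, the gradient term is dropped, and $\Sigma_n^{\cos}$ is replaced by $\cR_n$.
In particular, $\|v\|_{\cB^{0,0}(T)}$ admits no bound in terms of $\|v_0\|_{\cB^s}$ that is uniform in $d$.
\end{thm}

\subsubsection{\textbf{General solution operators.}}
The role of analyticity is not specific to \eqref{eq:PDE}.

\begin{defn}\label{def:S}
Let $0<R_0\le\infty$.
A \emph{solution operator} $S$ assigns a real function $Su$ on $\bR^d$ to each $d\ge1$ and each real $u\in\cB^s(\bR^d)$ with $\|u\|_{\cB^s}<R_0$, in such a way that the following hold.
\begin{enumerate}
\item[(S1)] $S$ commutes with translations.
\item[(S2)] If $U(x,y)=u(x)$ on $\bR^{d+m}$, then $SU(x,y)=Su(x)$.
\item[(S3)] For every $R<R_0$ there are $C,\nu,\theta>0$ such that, for $\|u\|_{\cB^s},\|u'\|_{\cB^s}\le R$,
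\[
|Su(0)-Su'(0)|\le Cd^\nu\Big(\sup_{x\in\bR^d}\frac{|u(x)-u'(x)|}{1+|x|}\Big)^\theta.
\]
\end{enumerate}
\end{defn}

The datum $u$ may be an initial value, a source, an obstacle, or a coefficient.
The underlying equation may be degenerate, nonlocal, or fully nonlinear.

\begin{thm}[Polynomial width]\label{thm:S}
For a solution operator $S$, the following are equivalent.
Each statement is required for every $R<R_0$, with positive constants depending on $R$, for all $d,n,L\ge1$ and all real $u$ with $\|u\|_{\cB^s}\le R$.
\begin{enumerate}
\item[(a)] For real $\varphi$ with $\|\varphi\|_{\cB^s}\le1$, the function $z\mapsto S(u+z\varphi)(0)$ extends holomorphically from $(-\eta,\eta)$ to the disc $|z|<\eta$, where it is bounded by $Cd^\nu$.
\item[(b)] For every probability measure $\mu$ on $\bR^d$, some $\Phi\in\Sigma_n^{\cos}$ satisfies $\|Su-\Phi\|_{L^2(\mu)}\le Cd^\nu n^{-\alpha}$.
\item[(c)] Some $\Phi\in\Sigma_n^{\mathrm{ReLU}}$ satisfies $\sup_{Q_L^d}|Su-\Phi|\le C(dL)^\nu n^{-\alpha}$.
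\item[(d)] For every probability measure $\mu$ on $Q_L^d$, we have $E_n(Su;\mu)\le C(dL)^\nu n^{-\alpha}$.
\end{enumerate}
\end{thm}

When these conditions hold, define the terms of the perturbation series by
\[
S^{(k)}u(x):=\frac1{k!}\,\partial_z^k\big|_{z=0}S(zu)(x).
\]

\begin{thm}[Barron's rate is perturbative]\label{thm:half}
For a solution operator $S$, the following are equivalent.
Suprema are taken over all $d$ and all real $u$ with $\|u\|_{\cB^s}\le R$, and each statement is required for every $R<R_0$.
\begin{enumerate}
\item[(a)] There is $C$ such that $E_n(Su;\mu)\le Cn^{-1/2}$ for all such $d,u$, all $n$, and all compactly supported probability measures $\mu$.
\item[(b)] $\sup\|Su\|_{\cB^0}<\infty$.
\item[(c)] $Su=\sum_{k\ge0}S^{(k)}u$, and $\sum_{k\ge0}\sup\|S^{(k)}u\|_{\cB^0}<\infty$.
\end{enumerate}
\end{thm}

Since $R_0$ may be decreased freely, the rate $n^{-1/2}$ is lost precisely at the radius of convergence of the perturbation series.
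No argument can extend a dimension-independent Barron estimate to a larger ball.

\begin{corollary}[Three control problems]\label{cor:examples}
Let $B$ be a standard Brownian motion in $\bR^d$, let $0<\sigma_-<\sigma_+$, and let $Su(x)$ be one of
\[
\sup_{\tau\le T}\bE\,u(x+B_\tau),\qquad
\sup_{\sigma_-\le\sigma\le\sigma_+}\bE\,u\Big(x+\int_0^T\sigma_t\,\dd B_t\Big),\qquad
\min_y\Big\{u(x+y)+\frac{|y|^2}{2T}\Big\},
\]
where $\tau$ runs over stopping times and $\sigma$ over scalar progressively measurable processes.
There are $R,C>0$ such that, for every large $d$, some $u$ with $\|u\|_{\cB^s}\le R$ and some $1\le L\le d^C$ satisfy
\begin{equation}\label{eq:explower}
E_n(Su;Q_L^d)\ge d^{-C}\qquad\text{for all }n\le2^{d/2-C}.
\end{equation}
\end{corollary}

Even a linear equation can fail the criterion.
Remark~\ref{rem:drift} shows that, for $\gamma<1$, a Barron drift rules out polynomial width.
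The drift is excluded from this range in \cite{CLSSS}, and the exclusion is therefore necessary.

\begin{rem}[Integrable Fourier transforms]\label{rem:density}
The negative results do not depend on admitting measures.
The function $\ee^{-\kappa|x|^2}u$ has an integrable Fourier transform, and $\|\ee^{-\kappa|x|^2}\|_{\cB^s}\to1$ as $\kappa\downarrow0$.
By (S3) or Lemma~\ref{lem:wellposed}, the corresponding solutions converge boundedly and pointwise, so their errors $E_n$ converge as well.
\end{rem}

\begin{rem}[Scope]
The theorems concern the existence of networks and say nothing about training.
We do not determine the best exponent in Theorem~\ref{thm:PDE}(ii).
\end{rem}

\subsection{Relation to previous work}

\subsubsection{\textbf{Barron regularity of PDE solutions.}}
Besides \cite{CLSSS}, linear theories with variable leading coefficients appear in \cite{CHYZ,JW}.
For nonlinear equations, Feng and Lu \cite{FL} treat stationary Hamilton--Jacobi--Bellman equations with a large discount.
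Choulli, Lu, and Takase \cite{CLT} solve semilinear heat equations locally in time.
Ji and Wang \cite{JW} treat Hamilton--Jacobi--Bellman equations on short horizons; they allow state-dependent diffusion, which \eqref{eq:PDE} does not.
The iterative constructions in \cite{CLL,MLLR} give widths that are not jointly polynomial in $d$ and $1/\eps$.
E and Wojtowytsch \cite{EW} approach the viscous Hamilton--Jacobi equation through the Cole--Hopf formula and deeper networks.
Obstructions to Barron regularity caused by boundary conditions are given in \cite{EW,Woj}.

\subsubsection{\textbf{Functions that operate on Fourier transforms.}}
By the theorems of Wiener--L\'evy and of Helson, Kahane, Katznelson, and Rudin \cite{HKKR}, the functions that preserve a Fourier algebra under composition are analytic ones.
Those results concern membership in the algebra, and they are the model for Proposition~\ref{prop:analytic}.
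That proposition derives analyticity from the much weaker hypothesis of algebraic approximation by arbitrary ridge sums.
Compositions of Barron functions with exponentially large Barron norm were constructed in \cite{LGMRA}.

\subsubsection{\textbf{Depth separation and deep networks.}}
Exponential lower bounds for shallow networks were proved for specially constructed targets by Eldan and Shamir \cite{ES} and Daniely \cite{Dan}; see also \cite{GIJK}.
For semilinear heat equations with Lipschitz $F=F(v)$, deep ReLU networks of polynomial size exist \cite{HJKN,AJKP}.
Theorems~\ref{thm:PDE} and~\ref{thm:corner} show that such results have no analogue with one hidden layer, even for Barron data.
The lower bounds of Schaeffer \cite{Sch} concern the parameter count of neural operators in a fixed spatial dimension.

\subsubsection{\textbf{Holomorphy and rank methods.}}
Holomorphic dependence on the data is a standard sufficient condition for approximation in the \emph{parameter} variables \cite{CDS,CGHL}.
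Here it governs approximation in the \emph{spatial} variables, and it is also necessary.
Our upper bounds use the classical re-expansion of a Taylor series by a conformal map (see \cite{CD}), in the way it is used in Barvinok's interpolation method \cite{Barv}.
The rank bound in Lemma~\ref{lem:rank} is a weak form of Sylvester's catalecticant bound, known in complexity theory as the method of partial derivatives \cite{NW}.
Composing with copies of a fixed inner function to turn degree into rank is an idea from communication complexity \cite{She}.

\medskip
\noindent\textit{Relation to the present result.}
To our knowledge, no necessary and sufficient condition for polynomial width, or for Barron's rate, was known for a class of nonlinear PDEs.

\subsection{Proof strategy}
For the upper bounds, we join the given problem to the trivial one by a parameter $z\in[0,1]$.
The solution is holomorphic in $z$ near $[0,1]$ for the supremum norm, and near $0$ for the Barron norm.
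After conformal re-expansion, a truncation of order $\log(1/\eps)$ has uniform error $\eps$ and Barron norm $\eps^{-\beta}$.
We sample this truncation instead of the solution.

For the lower bounds, we test against a matrix of derivatives of a bump function.
Each ridge function gives a matrix of rank at most one.
A function of $k$ blocks of $A$ variables that is symmetric in each block gives a multiple of the identity of size $A^k$.
For $g(a+h\sum_jq(y^j))$, with $q$ nearly $\pm1$-valued, this multiple is essentially a $k$th difference of $g$.
Taking $A$ large converts any algebraic rate into fast geometric decay of these differences, and hence into analyticity.
A PDE produces such compositions in two ways: through its short-time expansion, and through data that vary slowly in auxiliary variables.

\subsection{Organization}
Section~\ref{sec:calculus} contains the tools for the upper bounds, and Section~\ref{sec:ridge} those for the lower bounds.
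Section~\ref{sec:operators} proves Theorems~\ref{thm:S} and~\ref{thm:half} and Corollary~\ref{cor:examples}.
Section~\ref{sec:PDE} proves Theorems~\ref{thm:PDE}--\ref{thm:rigid}.

\section{Fourier--Barron Calculus and Analytic Continuation}\label{sec:calculus}

\subsection{Products, discretization, and sampling}
Since $\la\xi+\xi'\ra\le\la\xi\ra\la\xi'\ra$, the spaces $\cB^s$ and $\cB^{0,s}(T)$ are unital Banach algebras.
The Fourier representation and the Cauchy--Schwarz inequality in $\bR^d$ give
\begin{equation}\label{eq:products}
\begin{gathered}
\|u\|_\infty\le\|u\|_{\cB^0},\qquad\|u\|_\infty+\|\nabla u\|_\infty\le\|u\|_{\cB^1},\qquad
\|\nabla u\cdot\nabla u'\|_{\cB^s}\le\|u\|_{\cB^{s+1}}\|u'\|_{\cB^{s+1}},\\
\|\bfb\cdot\nabla v\|_{\cB^{0,0}(T)}\le\|\bfb\|\,\|v\|_{\cB^{0,1}(T)}.
\end{gathered}
\end{equation}
The first line also holds in the space--time spaces.
Translating and adding dummy variables preserve the $\cB^s$ norm.
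Freezing some variables, or replacing some variables $y$ by $y/L$ with $L\ge1$, does not increase it.

A \emph{trigonometric polynomial} is a function for which $\hat u$ has finite support.
Every real $u\in\cB^s$ is a locally uniform limit of real trigonometric polynomials whose norms and frequencies are no larger than those of $u$.
To see this, restrict $\hat u$ to a large ball and round each coordinate of $\xi$ toward zero on a fine grid.

\begin{lem}[Sampling; see \cite{Barron}]\label{lem:sampling}
Let $G\in\cB^{0,\iota}(T)$ be real, with $\iota\in\{0,1\}$, and let $\mu$ be a probability measure.
For every $n$ there is $\Phi\in\Sigma_n^{\cos}$ with
\[
\|G-\Phi\|_{L^2(\mu)}^2+\iota\|\nabla G-\nabla\Phi\|_{L^2(\mu)}^2\le4n^{-1}\|G\|_{\cB^{0,\iota}(T)}^2.
\]
The same holds for $G\in\cB^\iota(\bR^d)$.
\end{lem}

\begin{proof}
Normalizing a nearly optimal representing measure and taking real parts gives
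\[
G=\bE\big[M\la\xi\ra^{-\iota}\cos(\tau t+\xi\cdot x+\vartheta)\big],\qquad M\le2\|G\|_{\cB^{0,\iota}(T)}.
\]
The random function in brackets has norm at most $M$ in the Hilbert seminorm of the statement.
The mean of $n$ independent copies therefore has mean squared error at most $M^2/n$.
\end{proof}

\subsection{Continuation with two norms}
Let $\cU_\eta:=\{z\in\bC:\operatorname{dist}(z,[0,1])<\eta\}$.

\begin{lem}\label{lem:continuation}
Let $Y\hookrightarrow X$ be complex Banach spaces, and let $0<r\le\eta$.
Suppose that $V:\cU_\eta\to X$ is holomorphic, that $\|V(z)\|_X\le K$, and that its Taylor coefficients at $0$ satisfy $\|V_k\|_Y\le Kr^{-k}$.
There are $C,\beta>0$, depending only on $r$ and $\eta$, with the following property.
For each $\eps\in(0,1]$, some linear combination $G$ of $V_0,\dots,V_{N-1}$, with $N\le C\log(2/\eps)$, satisfies
\[
\|V(1)-G\|_X\le K\eps,\qquad\|G\|_Y\le CK\eps^{-\beta}.
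\]
\end{lem}

\begin{proof}
Let $\zeta\mapsto z(\zeta)$ map the unit disc conformally onto $\cU_\eta$, with $z(0)=0$, and let $z(\zeta_0)=1$.
Write $V(z(\zeta))=\sum_kG_k\zeta^k$.
Each $G_k$ is a linear combination of $V_0,\dots,V_k$, and $\|G_k\|_X\le K$ by Cauchy's estimate.
Choose $r_1\in(0,1)$ with $|z(\zeta)|\le r/2$ for $|\zeta|\le r_1$.
On this disc $V(z(\zeta))$ is holomorphic with values in $Y$ and has norm at most $2K$.
Hence $\|G_k\|_Y\le2Kr_1^{-k}$.
For $G:=\sum_{k<N}G_k\zeta_0^k$ we obtain
\[
\|V(1)-G\|_X\le\frac{K|\zeta_0|^N}{1-|\zeta_0|},\qquad\|G\|_Y\le2KNr_1^{-N}.
\]
Take the least $N$ for which the first bound is at most $K\eps$.
\end{proof}

When $V(1)$ is real, we may replace $G$ by its real part and apply Lemma~\ref{lem:sampling}.
For $\eps=n^{-\alpha}$, the total error is at most a constant times
\begin{equation}\label{eq:rate}
K\eps+K\eps^{-\beta}n^{-1/2}=2Kn^{-\alpha},\qquad\alpha:=\frac1{2+2\beta}.
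\end{equation}

\section{Lower Bounds for Sums of Ridge Functions}\label{sec:ridge}

In this section, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2$ of the cube $Q^m$, and $|\cdot|$ denotes the Frobenius norm of a matrix.
We use the Eckart--Young bound: a $J\times J$ matrix whose singular values are all at least $\lambda$ has distance at least $\lambda\sqrt{J-n}$ from the matrices of rank at most $n\le J$.

\subsection{A rank bound and two consequences}

\begin{lem}\label{lem:rank}
Let $\Psi\in C_c^\infty(Q^m)$, and let $p_1,\dots,p_J$ be homogeneous polynomials of the same degree $\ell$.
For $\Phi\in\cR_n$, the matrix $\big(\int\Phi\,p_i(\partial)p_j(\partial)\Psi\big)_{i,j}$ has rank at most $n$.
\end{lem}

\begin{proof}
If $\Phi(y)=\phi(w\cdot y)$ with $\phi$ smooth, integration by parts shows that the entries are
\[
p_i(w)p_j(w)\int\phi^{(2\ell)}(w\cdot y)\Psi(y)\,\dd y.
\]
So the rank is at most one.
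This covers $w=0$.
For $w\ne0$ and general $\phi$, mollify $\phi$ and use that the matrices of rank at most one form a closed set.
Rank is subadditive.
\end{proof}

Call a function on $\bR^A$ \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates.

\begin{lem}[Symmetric targets]\label{lem:symmetric}
Let $\Psi\in C_c^\infty(Q^A)$ be real and symmetric, and set $\psi:=\Delta\Psi$.
If $G(y^1,\dots,y^k)\in L^2(Q^{Ak})$ is real and symmetric in each block $y^l\in\bR^A$, then
\[
|\la G,\psi^{\otimes k}\ra|\le\sqrt2\,\|\psi\|^k\,E_n(G;Q^{Ak})\qquad\text{for }n\le A^k/2.
\]
\end{lem}

\begin{proof}
Define $\mathsf M:L^2(Q^A)\to\bR^{A\times A}$ by $(\mathsf Mf)_{ij}:=\la f,\partial_i\partial_j\Psi\ra$.
Normalize $\hat\Psi$ so that Plancherel's identity holds for $\|\cdot\|$.
By symmetry,
\[
\int|\xi|^2\xi_i\xi_j|\hat\Psi|^2\,\dd\xi=\delta_{ij}A^{-1}\|\psi\|^2.
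\]
For a real matrix $H$, it follows that
\[
\|\mathsf M^*H\|^2=\int(\xi\cdot H\xi)^2|\hat\Psi|^2\,\dd\xi\le\int|\xi|^2|H\xi|^2|\hat\Psi|^2\,\dd\xi=A^{-1}|H|^2\|\psi\|^2.
\]
Thus $\mathsf M^{\otimes k}$, viewed as a map into the $A^k\times A^k$ matrices, has norm at most $A^{-k/2}\|\psi\|^k$.

The entries of $\mathsf M^{\otimes k}G$ are $\la G,\bigotimes_l\partial_{i_l}\partial_{j_l}\Psi\ra$.
If $i_l\ne j_l$ for some $l$, the integrand is odd in $y^l_{i_l}$ and the entry vanishes.
The diagonal entries are equal, and their sum is $\lambda:=\la G,\psi^{\otimes k}\ra$.
Hence $\mathsf M^{\otimes k}G=\lambda A^{-k}I$.
For $\Phi\in\cR_n$, Lemma~\ref{lem:rank} applied to $\Psi^{\otimes k}$ shows that $\mathsf M^{\otimes k}\Phi$ has rank at most $n$.
Therefore
\[
|\lambda|A^{-k}\sqrt{A^k-n}\le|\mathsf M^{\otimes k}(G-\Phi)|\le A^{-k/2}\|\psi\|^k\|G-\Phi\|.\qedhere
\]
\end{proof}

\begin{lem}[Periodic targets]\label{lem:periodic}
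Let $G$ be real, continuous, and $2\pi$-periodic on $\bR^m$.
Let $\omega_1,\dots,\omega_J\in\mathbb Z^m$ be pairwise linearly independent, and suppose that the Fourier coefficients satisfy $|\hat G(\omega_j)|\ge\lambda$.
Then
\[
\liminf_{N\to\infty}E_n(G;Q_N^m)\ge\lambda\sqrt{J-n}\qquad\text{for }1\le n<J.
\]
\end{lem}

\begin{proof}
Let $p_j$ be a product of $J-1$ linear forms with $p_j(\omega_l)=\delta_{jl}$.
Take $\chi\in C_c^\infty(Q^m)$ with $0\le\chi\le1$, and put $\Psi:=\chi\sum_l\ee^{-\ii N\omega_l\cdot y}$.
Uniformly in $y$,
\[
p_j(\ii\partial/N)\,p_l(\ii\partial/N)\Psi=\delta_{jl}\,\chi\,\ee^{-\ii N\omega_j\cdot y}+O(1/N).
\]
Let $\mathsf M_Nf$ be the matrix of integrals of $f$ against these functions.
The exponentials are asymptotically orthonormal on $Q^m$, so $\mathsf M_N$ has norm at most $1+o(1)$.
Moreover, $\mathsf M_N[G(N\cdot)]$ converges to $(\int\chi)\operatorname{diag}(\hat G(\omega_j))$.
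Since $E_n(G;Q_N^m)=E_n(G(N\cdot);Q^m)$, Lemma~\ref{lem:rank} gives the claim with an additional factor $\int\chi$.
Let $\chi\uparrow1$.
\end{proof}

We also record how to freeze variables.
A slice of a ridge sum is a ridge sum.
By Fubini's theorem, if $D\subset Q'$ has relative measure $\kappa>0$, then
\begin{equation}\label{eq:slice}
\inf_{x\in D}E_n\big(G(x,\cdot);Q''\big)\le\kappa^{-1/2}E_n(G;Q'\times Q'').
\end{equation}

\subsection{An almost two-valued inner function}
Let $\mathsf D:=\frac12(\delta_1-\delta_{-1})$.
Integration against the convolution power $\mathsf D^{*k}$ is $2^{-k}$ times a $k$th difference.

\begin{lem}\label{lem:inner}
Let $A\ge2$ and $0<\eps\le1/2$.
There are real symmetric functions $q\in\cB^s(\bR^A)$ and $\Psi\in C_c^\infty(Q^A)$ with the following properties.
Set $\psi:=\Delta\Psi$, and let $\rho$ be the image under $q$ of the signed measure with density $\psi$ on $Q^A$.
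Then
\[
\|q\|_\infty=1,\qquad\|q\|_{\cB^s}\le\eps^{-C(A,s)},\qquad\|\psi\|\le1+\eps,\qquad\|\rho-\mathsf D\|_{\mathrm{TV}}\le\eps.
\]
\end{lem}

\begin{proof}
Constants in this proof depend on $A$ and $s$.
Let $\kappa>0$ be small.
Let $\sigma$ be the convolution of $\sigma_0(t):=\operatorname{sgn}\cos\pi t$ with a fixed even nonnegative mollifier, rescaled to $[-\kappa,\kappa]$.
Its $j$th Fourier coefficient is $O((1+\kappa|j|)^{-s-2})$, so $\|\sigma\|_{\cB^s}\le C\kappa^{-s-1}$.
The function $\Theta(y):=\prod_i\sigma(y_i)$ is smooth, periodic, symmetric, and of mean zero, and $\|\Theta\|_{\cB^s}\le C\kappa^{-A(s+1)}$.
Thus $\Theta=\Delta Z$ for a smooth periodic symmetric $Z$ with $|Z|,|\nabla Z|\le\|\Theta\|_{\cB^0}$.

Choose a symmetric $\chi\in C_c^\infty(Q^A)$ with $0\le\chi\le1$, $\chi=1$ on $Q^A_{1-\kappa}$, and $|\nabla\chi|+|\Delta\chi|\le C\kappa^{-2}$.
Set
\[
N:=\lceil\kappa^{-A(s+1)-3}\rceil,\qquad q(y):=\Theta(Ny),\qquad\Psi(y):=N^{-2}\chi(y)Z(Ny).
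\]
The product rule gives $|\psi-\chi q|\le C\kappa$.
Let $q_0(y):=\prod_i\sigma_0(Ny_i)$.
Outside a set of measure $C\kappa$ we have $\chi q=q=q_0$, so $\|\psi-q_0\|\le C\sqrt\kappa$.
The image under $q_0$ of the measure with density $q_0$ is $\mathsf D$.
Hence $\|\psi\|\le1+C\sqrt\kappa$ and $\|\rho-\mathsf D\|_{\mathrm{TV}}\le C\sqrt\kappa$.
Take $\kappa$ to be a small multiple of $\eps^2$, and note that $\|q\|_{\cB^s}\le N^s\|\Theta\|_{\cB^s}$.
\end{proof}

Let $A$ be even, $a\in\bR$, and $h>0$, and put
\begin{equation}\label{eq:W}
W(y):=a+h\sum_{l=1}^kq(y^l),\qquad\text{so that}\quad\|W\|_{\cB^s}\le|a|+hk\|q\|_{\cB^s}.
\end{equation}
For continuous $g$, Lemma~\ref{lem:symmetric} gives
\begin{equation}\label{eq:key}
\Big|\int g(a+hw)\,\rho^{*k}(\dd w)\Big|\le\sqrt2\,(1+\eps)^k\,E_{A^k/2}(g\circ W;Q^{Ak}).
\end{equation}

\subsection{Algebraic rates force analyticity}
We use Whitney's inequality with an absolute constant \cite{Sendov,GKS}.
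If $g$ is continuous on a compact interval $I$, and all $k$th differences $\sum_j(-1)^j\binom kjg(x+jh)$ with nodes in $I$ have modulus at most $\omega$, then $g$ is uniformly within $6\omega$ of a polynomial of degree less than $k$.

\begin{prop}\label{prop:analytic}
Let $\alpha,\delta,K>0$ and $\nu\ge0$, and let $g:[-\delta,\delta]\to[-K,K]$ be continuous.
Suppose that
\[
E_n(g\circ W;Q^m)\le Km^\nu n^{-\alpha}
\]
for all $m,n\ge1$ and all real $W\in\cB^s(\bR^m)$ with $\|W\|_{\cB^s}\le\delta$.
Then $g$ extends holomorphically from $(-\eta\delta,\eta\delta)$ to the disc $|z|<\eta\delta$, with bound $C(\alpha,\nu)K$.
Here $\eta>0$ depends only on $\alpha$ and $s$.
\end{prop}

\begin{proof}
Choose an even $A$ with $A^\alpha\ge2^8$, and apply Lemma~\ref{lem:inner} with $\eps=2^{-6}$.
Put $\eta:=1/(4\|q\|_{\cB^s})\le1/4$ and $\ell:=\eta\delta$.
If $|a|\le2\ell$ and $hj\le\ell$, the function \eqref{eq:W} with $j$ blocks has norm at most $\delta$.
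By \eqref{eq:key} and the hypothesis,
\begin{equation}\label{eq:rhoj}
\Big|\int g(a+hw)\,\rho^{*j}(\dd w)\Big|\le\sqrt2\,(1+\eps)^jK(Aj)^\nu2^{\alpha}2^{-8j}\le CK2^{-6j}\qquad(j\ge1).
\end{equation}
The final bound also holds for $j=0$.

Now let $|a|\le\ell$ and $hk\le\ell$, and expand
\[
\mathsf D^{*k}=\sum_{j=0}^k\binom kj\rho^{*j}*(\mathsf D-\rho)^{*(k-j)}.
\]
The last factor has total variation at most $2^{-6(k-j)}$.
It is supported in $[-k,k]$, so it shifts $a$ by at most $\ell$.
Therefore \eqref{eq:rhoj} yields
\[
\Big|\int g(a+hw)\,\mathsf D^{*k}(\dd w)\Big|\le CK(2^{-6}+2^{-6})^k=CK2^{-5k}.
\]
Thus every $k$th difference of $g$ with nodes in $[-\ell,\ell]$ has modulus at most $CK16^{-k}$.
Whitney's inequality gives polynomials $\pi_k$ of degree less than $k$ with $|g-\pi_k|\le CK16^{-k}$ on $[-\ell,\ell]$.
By Bernstein's inequality, a polynomial of degree at most $k$ bounded by $1$ on $[-\ell,\ell]$ is bounded by $(1+\sqrt2)^k$ on $|z|\le\ell$.
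Hence $\pi_1+\sum_{k\ge1}(\pi_{k+1}-\pi_k)$ converges uniformly on that disc and gives the extension.
\end{proof}

\subsection{Corners force exponential width}

\begin{prop}\label{prop:corner}
Suppose that $g$ has a corner at $0$.
There is $C_0$ such that, for every large even $k$, some real $W$ on $\bR^{2k}$ satisfies
\[
\|W\|_{\cB^s}\le1/k,\qquad E_{2^{k-1}}(g\circ W;Q^{2k})\ge k^{-C_0}.
\]
\end{prop}

\begin{proof}
Use \eqref{eq:W} with $A=2$, $\eps=k^{-3}$, $a=0$, and $h=k^{-2}/\|q\|_{\cB^s}\ge k^{-C}$.
Set
\[
\Lambda_k(t):=\int|w-t|\,\mathsf D^{*k}(\dd w).
\]
Then $\Lambda_2(t)=(1-|t|/2)_+$.
Consequently, $\Lambda_k$ is the piecewise linear interpolant of the masses of $\mathsf D^{*(k-2)}$ at the even integers.
It vanishes outside $[-k,k]$, and
\[
\|\Lambda_k\|_\infty=|\Lambda_k(0)|=2^{2-k}\binom{k-2}{k/2-1}\ge(2k)^{-1/2}.
\]
Near $0$, the function $g(x)$ is an affine function plus $\frac12\int|x-t|\,g''(\dd t)$, and $\mathsf D^{*k}$ annihilates affine functions.
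Since $kh\to0$, there is $c_0>0$ such that, for large $k$,
\[
\Big|\int g(hw)\,\mathsf D^{*k}(\dd w)\Big|\ge\frac h2|\Lambda_k(0)|\Big(|g''(\{0\})|-|g''|\big([-kh,kh]\setminus\{0\}\big)\Big)\ge c_0hk^{-1/2}.
\]
The measure $\rho^{*k}-\mathsf D^{*k}$ has total mass zero, is supported in $[-k,k]$, and has total variation at most $(1+\eps)^k-1\le2k^{-2}$.
As $g$ is Lipschitz near $0$, replacing $\mathsf D^{*k}$ by $\rho^{*k}$ changes the integral by $O(h/k)$.
The claim now follows from \eqref{eq:key}.
\end{proof}

\section{Neural Approximation of General Solution Operators}\label{sec:operators}

Let $S$ be a solution operator.
By (S1) and (S2), $S0$ is a constant independent of $d$.
On the ball of radius $R<R_0$, (S1) and (S3) then give
\begin{equation}\label{eq:Sbasic}
|Su|\le Cd^\nu,\qquad|Su(x)-Su(x')|\le Cd^\nu|x-x'|^\theta.
\end{equation}
They also show that $S$ preserves locally uniform convergence within this ball.

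\subsection{Slow variables and Taylor multipliers}

\begin{lem}\label{lem:slow}
Let $U\in\cB^s(\bR^{d+m})$ be real, let $L\ge1$, and suppose that $U_L(x,y):=U(x,y/L)$ has norm at most $R<R_0$.
Then, for every $y\in\bR^m$,
\[
\big|SU_L(0,Ly)-S[U(\cdot,y)](0)\big|\le C(d+m)^\nu\big(\|\nabla_yU\|_\infty/L\big)^\theta.
\]
\end{lem}

\begin{proof}
The functions $(x,y')\mapsto U(x,y+y'/L)$ and $(x,y')\mapsto U(x,y)$ have norm at most $R$.
They differ by at most $\|\nabla_yU\|_\infty|y'|/L$.
Apply (S3), and use (S1) for the first function and (S2) for the second.
\end{proof}

Write $\Gamma(u):=Su(0)$ and $e_\xi(x):=\ee^{\ii\xi\cdot x}$.

\begin{lem}\label{lem:multiplier}
Assume Theorem~\ref{thm:S}\textup{(a)}.
Then $\Gamma$ is $C^\infty$ on the open ball of radius $R_0$ in every finite-dimensional space of real trigonometric polynomials.
Extend $D^k\Gamma(0)$ complex multilinearly, and set $m_k(\xi_1,\dots,\xi_k):=D^k\Gamma(0)[e_{\xi_1},\dots,e_{\xi_k}]/k!$.
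Every real trigonometric polynomial $u$ satisfies
\begin{equation}\label{eq:multiplier}
S^{(k)}u=\sum_{\xi_1,\dots,\xi_k}m_k(\xi_1,\dots,\xi_k)\,\hat u(\xi_1)\cdots\hat u(\xi_k)\,e_{\xi_1+\dots+\xi_k},
\end{equation}
and $\|S^{(k)}u\|_{\cB^0}\le Cd^\nu(2\ee\|u\|_{\cB^s}/\eta)^k$.
\end{lem}

\begin{proof}
Fix $R<R_0$ and put $K:=Cd^\nu$.
By Cauchy's estimate, the $k$th derivative of $\Gamma$ along any unit direction is at most $Kk!\eta^{-k}$ on the ball of radius $R$.
This can be expressed as a bound on $k$th differences.
Since $\Gamma$ is continuous, its mollifications in the finite-dimensional space satisfy the same bound on slightly smaller balls.
The polarization inequality, whose constant is $k^k/k!\le\ee^k$, bounds their full $k$th differentials by $Kk!(\ee/\eta)^k$.
By the Arzel\`a--Ascoli theorem, $\Gamma$ is smooth and obeys the same bound.

The real and imaginary parts of $e_\xi$ have norm at most $\la\xi\ra^s$, so $|m_k|\le K(2\ee/\eta)^k\prod_j\la\xi_j\ra^s$.
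Finally, (S1) gives $S(zu)(x)=\Gamma\big(z\sum_\xi\hat u(\xi)\ee^{\ii\xi\cdot x}e_\xi\big)$.
Differentiating at $z=0$ proves \eqref{eq:multiplier}, and the norm bound follows.
\end{proof}

\subsection{Polynomial width}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Each of (b) and (c) implies (d).

\step{Step 1. (d) implies (a).}
Fix $R<R'<R_0$, and put $\delta:=R'-R$ and $g(z):=S(u+z\varphi)(0)$.
This function is continuous and bounded by $Cd^\nu$ on $[-\delta,\delta]$.
Let $W\in\cB^s(\bR^m)$ be real with norm at most $\delta$, and set
\[
U(x,y):=u(x)+W(y)\varphi(x).
\]
Then $\|U_L\|_{\cB^s}\le R'$ for all $L\ge1$.
Apply (d) to $U_L$ and the uniform measure on $\{0\}\times Q_L^m$.
Together with Lemma~\ref{lem:slow}, this gives
\begin{equation}\label{eq:slowrate}
E_n(g\circ W;Q^m)\le C(d+m)^\nu\big(L^\nu n^{-\alpha}+L^{-\theta}\big).
\end{equation}
For $L=n^{\alpha/(\nu+\theta)}$, the right-hand side is at most $Cd^\nu m^\nu n^{-\alpha\theta/(\nu+\theta)}$.
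Proposition~\ref{prop:analytic} with $K=Cd^\nu$ gives (a), because the radius there does not depend on $K$.

\step{Step 2. (a) implies (b).}
By discretization and dominated convergence, it suffices to treat trigonometric polynomials $u$.
For each $x$, apply (a) at the points $z_0u(\cdot+x)$, $z_0\in[0,1]$, in the direction $u(\cdot+x)/R$.
The resulting extensions agree on their overlaps.
Hence $V(z):=S(zu)$ extends to a holomorphic function on $\cU_{\eta/R}$ with values in the space $X$ of bounded functions, and its norm is at most $K=Cd^\nu$.
By Lemma~\ref{lem:multiplier}, Lemma~\ref{lem:continuation} applies with $Y=\cB^0$ and $r=\eta/(2\ee R)$.
Now \eqref{eq:rate} gives (b).

\step{Step 3. (a) implies (c).}
Let $\eps\in(0,1]$, and call a quantity \emph{polynomial} if it is at most $C(dL/\eps)^C$.
Deleting the frequencies $|\xi|>\Lambda$ changes $u$ uniformly by at most $R/\Lambda$.
By (S3), this changes $Su$ by at most $\eps$ for some polynomial $\Lambda$.
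After discretization, at a further cost $\eps$ on $Q_L^d$, we may assume that $u$ is a trigonometric polynomial with frequencies at most $\Lambda$.

Lemma~\ref{lem:continuation}, used as in Step~2 with tolerance $\eps/K$, gives a real $G$ with $|Su-G|\le\eps$ and polynomial norm $M:=\|G\|_{\cB^0}$.
By \eqref{eq:multiplier}, its frequencies are at most $N\Lambda$, which is polynomial.
Write $G=M\,\bE\cos(\xi\cdot x+\vartheta)$.
Both $G$ and its empirical means are $MN\Lambda$-Lipschitz.
The cube $Q_L^d$ has an $\eps/(MN\Lambda)$-net whose cardinality has a polynomial logarithm.
Hoeffding's inequality and a union bound therefore give an empirical mean with polynomially many terms that is within $3\eps$ of $G$ on $Q_L^d$.
Replace each cosine by a piecewise linear interpolant with error $\eps/M$ on the range of its argument.
This needs polynomially many ReLU units.
Thus accuracy $7\eps$ is reached with polynomial width, which together with \eqref{eq:Sbasic} gives (c).
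\end{proof}

\subsection{Barron's rate}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{lem:sampling}.
Assume (a).
Then Theorem~\ref{thm:S} and Lemma~\ref{lem:multiplier} apply.
Fix $R<R'<R_0$, and let $C_1$ be the constant in (a) for $R'$.
We claim that
\begin{equation}\label{eq:claim}
\|S^{(k)}u\|_{\cB^0}\le12C_1\big(1+k\log(2k^2)\big)\qquad\text{for }k\ge1,\ \|u\|_{\cB^s}\le R.
\end{equation}

\step{Step 1. Independent phases.}
Let $J:=k^2$, $0<r\le R$, and $\xi_1,\dots,\xi_J\in\bR^d$.
For $\zeta\in\bC^J$, define
\[
u_\zeta:=\frac rJ\sum_{j=1}^J\la\xi_j\ra^{-s}\operatorname{Re}(\zeta_je_{\xi_j}),\qquad g(\zeta):=\Gamma(u_\zeta).
\]
The function $g$ is smooth near the closed unit polydisc.
For $y\in\bR^{Jm}$, put
\[
\zeta_j(y):=\frac1m\sum_{l=1}^m\ee^{\ii y_{jl}},\qquad G(y):=g(\zeta(y)),\qquad U(x,y):=u_{\zeta(y)}(x).
\]
We have $\|U_L\|_{\cB^s}\le r(1+1/L)^s\le R'$ for large $L$.
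Letting $L\to\infty$ in Lemma~\ref{lem:slow} shows that $E_n(G;\mu)\le C_1n^{-1/2}$ for every compactly supported $\mu$.
Suppose that $|\hat G|\ge\lambda$ on a set $\Omega$ of at least two pairwise linearly independent frequencies.
Lemma~\ref{lem:periodic} with $n=\lfloor|\Omega|/2\rfloor\ge|\Omega|/3$ gives
\begin{equation}\label{eq:weak}
\lambda|\Omega|\le3C_1.
\end{equation}

\step{Step 2. Fourier coefficients and derivatives.}
Call $\sigma\in\{0,\pm1\}^J$ a \emph{type} if it has exactly $k$ nonzero entries, and let $I$ be its support.
Let $\partial^\sigma$ be the product of the $\partial_{\zeta_j}$ with $\sigma_j=1$ and the $\partial_{\bar\zeta_j}$ with $\sigma_j=-1$.
Then
\begin{equation}\label{eq:gsigma}
g_\sigma:=\partial^\sigma g(0)=k!\Big(\frac r{2J}\Big)^km_k\big((\sigma_j\xi_j)_{j\in I}\big)\prod_{j\in I}\la\xi_j\ra^{-s}.
\end{equation}
A type gives $m^k$ frequencies $\omega$, defined by $\omega\cdot y=\sum_{j\in I}\sigma_jy_{jl_j}$ with $1\le l_j\le m$.
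They all have the same coefficient $\hat G(\omega)$.

To compute it, let $\zeta'$ be $\zeta(y)$ with the $k$ terms $\ee^{\ii y_{jl_j}}/m$ removed.
Expand $g$ about $\zeta'$ to order $k$, with remainder $O(m^{-k-1})$.
Multiply by $\ee^{-\ii\omega\cdot y}$ and average over the $k$ removed phases.
Only the term containing $\partial^\sigma g(\zeta')$ survives.
For uniformly distributed $y$, we have $\zeta'\to0$ in probability as $m\to\infty$.
Hence $m^k\hat G(\omega)\to g_\sigma$.

Two of these frequencies, of any types, are linearly dependent only if they are equal or opposite.
If $|g_\sigma|>\lambda$ for $\ell$ types, then for large $m$ there are at least $\ell m^k/2$ pairwise independent frequencies with $|\hat G|\ge\lambda m^{-k}$.
By \eqref{eq:weak}, $\lambda\ell\le6C_1$.
Thus the $\ell$th largest of the numbers $|g_\sigma|$ is at most $6C_1/\ell$.
There are at most $(2J)^k$ types, so
\begin{equation}\label{eq:sumg}
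\sum_\sigma|g_\sigma|\le6C_1\big(1+k\log(2J)\big).
\end{equation}

\step{Step 3. Averaging over the frequencies.}
Let $u\ne0$ be a real trigonometric polynomial with $r:=\|u\|_{\cB^s}\le R$.
Draw $\xi_1,\dots,\xi_J$ independently from $\la\xi\ra^s|\hat u|/r$, which is invariant under $\xi\mapsto-\xi$.
By \eqref{eq:gsigma} and \eqref{eq:multiplier},
\[
\bE\sum_\sigma|g_\sigma|=\frac{J(J-1)\cdots(J-k+1)}{J^k}\sum_{\xi_1,\dots,\xi_k}|m_k(\xi_1,\dots,\xi_k)|\prod_{j=1}^k|\hat u(\xi_j)|\ge\frac12\|S^{(k)}u\|_{\cB^0}.
\]
With \eqref{eq:sumg}, this proves \eqref{eq:claim} for trigonometric polynomials.

For general $u$, let $u_j\to u$ be discretizations.
By Vitali's theorem in the variable $z$, the function $S^{(k)}u$ is continuous and is the pointwise limit of $S^{(k)}u_j$.
A continuous pointwise limit of functions of $\cB^0$ norm at most $M$ has $\cB^0$ norm at most $M$ \cite[\S1.9]{Rudin}.
This proves \eqref{eq:claim}.

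By homogeneity, $\sum_k\sup\|S^{(k)}u\|_{\cB^0}$ converges on every ball of radius less than $R$, and $R<R_0$ was arbitrary.
The functions $\sum_kz^kS^{(k)}u(x)$ and $S(zu)(x)$ are analytic on $[0,1]$ and agree near $0$.
Hence they agree at $z=1$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The three maps satisfy (S1) and (S2).
For (S2) in the first two cases, condition on the additional independent Brownian coordinates.
They satisfy (S3) with $\theta=1$: the controlled displacement has first moment $O(\sqrt d)$ in the first two cases, and minimizers satisfy $|y|\le RT$ in the third.

We next find $u$ and $\varphi$ on $\bR$ for which $g(z):=S(u+z\varphi)(0)$ has a corner.
In the first two cases, take $u=0$ and $\varphi=\cos$.
Then $g$ is positively homogeneous, so it suffices that $g(1)+g(-1)>0$.
Constant controls bound this sum from below by $1-\ee^{-T/2}$ and by $\ee^{-\sigma_-^2T/2}-\ee^{-\sigma_+^2T/2}$, respectively.
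In the third case, take $u=(2/T)\cos$ and $\varphi=\sin$.
The minimizers for $z=0$ are $\pm y_0$ with $0<y_0<\pi$.
So $g$ is concave and $g(z)\le g(0)-|z|\sin y_0$.

Let $k$ be the largest even integer with $2k+1\le d$, and take $W$ from Proposition~\ref{prop:corner}.
Set $U(x_1,y):=u(x_1)+W(y)\varphi(x_1)$, regarded as a function on $\bR^d$.
By Lemma~\ref{lem:slow} and \eqref{eq:Sbasic},
\[
|SU_L(x_1,Ly)-g(W(y))|\le Cd^\nu L^{-\theta}\qquad\text{for }|x_1|\le1/L.
\]
Using \eqref{eq:slice}, we obtain
\[
k^{-C_0}\le Cd^\nu L^{-\theta}+L\,E_{2^{k-1}}(SU_L;Q_L^d).
\]
Taking $L$ to be a large fixed power of $d$ proves \eqref{eq:explower}.
\end{proof}

\begin{rem}[A linear equation that fails the criterion]\label{rem:drift}
Let $\gamma<1$, and let $S(v_0,b)$ be the solution at time $T$ of
\[
\partial_tv=\Delta^{\gamma/2}v+b(x)\,\partial_1v.
\]
Thus $S(v_0,b)(x)=\bE\,v_0(X_T)$, where $\dd X=b(X)\mathbf e_1\,\dd t+\dd Y$, $X_0=x$, and $Y$ is the isotropic $\gamma$-stable process.
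Conditions (S1)--(S3) hold for pairs $(v_0,b)$, with $\theta=\gamma/2$.
Indeed, Gronwall's inequality gives $|X_T-X'_T|\le\ee^{RT}\int_0^T|b-b'|(X'_t)\,\dd t$, and $\bE|Y_t|^{\gamma/2}\le C\sqrt d$.
Step~1 of the proof of Theorem~\ref{thm:S} applies to pairs without change.
For $d=1$ and constant $b=z$, however,
\[
S\big(\kappa\la N\ra^{-s}\cos(N\cdot),z\big)(0)=\kappa\la N\ra^{-s}\ee^{-TN^\gamma}\cos(NTz).
\]
This is unbounded in $N$ at every nonreal $z$, for every $\kappa>0$.
Hence (a), and with it (d), fails on every ball of data, however small.
\end{rem}

\section{Nonlinear Fractional Parabolic Equations}\label{sec:PDE}

Throughout this section Assumption~\ref{ass:F} holds, and constants may depend on $F,T,\gamma,s$, and $R$.
Let $X_0$ be the space of bounded uniformly continuous functions on $\bR^d$.
If $\iota=0$, put $X:=X_0$.
If $\iota=1$, let $X$ consist of the $w\in X_0$ whose gradient is bounded and uniformly continuous.
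The norm is $\|w\|_X:=\|w\|_\infty+\iota\|\nabla w\|_\infty$, with the Euclidean norm on gradients.
Set $X_T:=C([0,T];X)$.

\subsection{Dimension-independent bounds in the supremum norm}
The semigroup $P_t:=\ee^{t\Delta^{\gamma/2}}$ is given by subordination:
\[
P_tw(x)=\bE\,w(x+Y_t),\qquad\nabla P_tw(x)=\bE\big[(2\Sigma_t)^{-1/2}Z\,w(x+Y_t)\big],\qquad Y_t:=\sqrt{2\Sigma_t}\,Z.
\]
Here $Z$ is a standard Gaussian vector and $\Sigma_t$ is an independent $\gamma/2$-stable subordinator, with $\Sigma_t=t$ if $\gamma=2$.
The variable $\Sigma_t$ has the law of $t^{2/\gamma}\Sigma_1$, and $\bE\Sigma_1^a<\infty$ for every real $a<\gamma/2$.

Let $\omega=1$ or $\omega(x)=(1+|x|/\sqrt d)^{\gamma/2}$, and write $\|w\|_\omega:=\sup|w|/\omega$.
We have $\omega(x+y)\le\omega(x)\omega(y)$, and $\bE[|Z\cdot e|(|Z|/\sqrt d)^{\gamma/2}]\le1$ for unit vectors $e$.
Therefore, for $0<t\le T$,
\begin{equation}\label{eq:semigroup}
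\|P_tw\|_\omega\le C\|w\|_\omega,\qquad\|\nabla P_tw\|_\omega\le Ct^{-1/\gamma}\|w\|_\omega,\qquad\bE|Y_t|^{\gamma/2}\le C\sqrt{dt}.
\end{equation}

\begin{lem}[Maximum principle]\label{lem:max}
Let $w\in X_T$ be a real mild solution of $\partial_tw=\Delta^{\gamma/2}w+H$, with $H\in C([0,T];X_0)$.
Suppose that
\[
H\operatorname{sgn}w\le K|w|+\iota K'|\nabla w|+h(t)\qquad\text{wherever }w\ne0,
\]
where $K,K'\ge0$ and $h\ge0$ is continuous.
Then $\|w(t)\|_\infty\le m(t):=\ee^{Kt}\big(\|w(0)\|_\infty+\int_0^th\big)$.
\end{lem}

\begin{proof}
The spatial mollification $w_\eps$ is a classical solution with source $H_\eps$.
As $\eps\to0$, we have $w_\eps\to w$ in $X_T$ and $H_\eps\to H$ uniformly.
The function $\omega_0:=(1+|x|^2)^{\gamma/4}$ tends to infinity, while $\nabla\omega_0$ and $\Delta^{\gamma/2}\omega_0$ are bounded by some $C_d$.
Fix $\delta>0$ and $\Lambda>K+C_d(1+K')$.
Suppose that $w_\eps$ reaches $m(t)+\delta\ee^{\Lambda t}\omega_0$.
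At a first contact point we have $w>0$ for small $\eps$, and comparison of derivatives gives
\[
(\Lambda-K)\delta\ee^{\Lambda t}\le C_d(1+K')\delta\ee^{\Lambda t}+o(1)\qquad(\eps\to0).
\]
This is impossible for small $\eps$.
Let $\eps\to0$ and then $\delta\to0$, and repeat the argument for $-w$.
\end{proof}

\begin{lem}\label{lem:wellposed}
For data in $\cD_R^d$, equation \eqref{eq:PDE} has a unique real mild solution $v\in X_T$.
It satisfies $\|v\|_{X_T}\le M$, where $M$ depends only on $R$, $T$, and upper bounds for $K_F$ and $|F(0,0)|$.
For $\bfb=0$ and $c=f=0$, the maps $S_t:v_0\mapsto v(t)$ are solution operators with $R_0=\infty$ and $\theta=\gamma/2$, uniformly in $t\in[0,T]$.
\end{lem}

\begin{proof}
Since $\iota/\gamma<1$, \eqref{eq:semigroup} and the contraction principle give a unique local solution, which continues as long as $\|v(t)\|_X$ stays bounded.
On each compact interval of existence, Lemma~\ref{lem:max} applies to $v$ with $K=K_F+R$, $h=|F(0,0)|+R$, and some finite $K'$.
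This bounds $\|v(t)\|_\infty$.
If $\iota=1$, the lemma also applies to $v(t,\cdot+e)-v(t,\cdot)$ for $e\in\bR^d$, with the same $K$ and with $h(t)=R|e|(1+\|v(t)\|_X)$.
Divide by $|e|$, let $e\to0$, and use Gronwall's inequality.
This bounds $\|\nabla v(t)\|_\infty$.

Uniqueness gives (S1) and (S2).
For (S3), let $w$ be the difference of two solutions and let $\omega$ be the nonconstant weight.
By \eqref{eq:semigroup}, the function $m(t):=\|w(t)\|_\omega+\iota\|\nabla w(t)\|_\omega$ satisfies
\[
m(t)\le Ct^{-\iota/\gamma}\|w(0)\|_\omega+C\int_0^t(t-r)^{-\iota/\gamma}m(r)\,\dd r.
\]
The singular Gronwall inequality \cite[Lemma~7.1.1]{Henry} gives $m(t)\le Ct^{-\iota/\gamma}\|w(0)\|_\omega$.
Inserting this into Duhamel's formula yields $|w(t,0)|\le C\|w(0)\|_\omega$.
Finally, since $|w(0)|\le2R$,
\[
\|w(0)\|_\omega\le C\sqrt d\,\Big(\sup_x\frac{|w(0,x)|}{1+|x|}\Big)^{\gamma/2}.\qedhere
\]
\end{proof}

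\subsection{Sufficiency of analyticity}
We use the holomorphic implicit function theorem in the following quantitative form, which follows from Cauchy's estimates and the contraction principle.
Suppose that $\mathcal G(z,v)$ is holomorphic and bounded by $K$ in the $\eta_0$-ball about one of its zeros $(z_0,v^0)$, and that $\|\partial_v\mathcal G(z_0,v^0)^{-1}\|\le K$.
Then a locally unique holomorphic branch of zeros passes through this point.
It stays in the ball and is defined for $|z-z_0|<\eta(K,\eta_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:PDE}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
Since $F$ is analytic and even in $p$, the function $\tilde F(a,\varrho):=F(a,\sqrt\varrho)$ extends holomorphically to a neighborhood of each compact rectangle in $\bR\times[0,\infty)$.
For complex $v$, with the bilinear dot product, define
\begin{gather*}
\mathcal N(v):=v+\tilde F(v,\nabla v\cdot\nabla v)+\bfb\cdot\nabla v+cv+f,\qquad
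\mathcal IH(t):=\int_0^t\ee^{-(t-r)}P_{t-r}H(r)\,\dd r,\\
\mathcal G(z,v):=v-z\ee^{-t}P_tv_0-z\,\mathcal I\mathcal N(v).
\end{gather*}
Gradient terms are absent when $\iota=0$.
For $z\in[0,1]$, the equation $\mathcal G(z,v)=0$ is \eqref{eq:PDE} with nonlinearity $zF$ and data $(zv_0,z\bfb,zc+z-1,zf)\in\cD^d_{R+1}$.
By Lemma~\ref{lem:wellposed}, it has a unique real solution $V(z)$, with $\|V(z)\|_{X_T}\le M$.
We have $V(0)=0$ and $V(1)=v$.

\step{Step 1. Holomorphy near $[0,1]$ in the supremum norm.}
If $\|w\|_{X_T}\le\eta_0\le1$, then adding $w$ to $V(z_0)$ changes the arguments of $\tilde F$ by at most $(2M+1)\eta_0$.
Thus $\mathcal G$ is holomorphic and bounded on an $\eta_0$-ball about $(z_0,V(z_0))$, with radius and bound independent of $z_0\in[0,1]$, of $d$, and of the data in $\cD_R^d$.
Moreover, $\|\mathcal N'(V(z_0))w(t)\|_\infty\le C\|w(t)\|_X$.
In the norm $\sup_t\ee^{-\lambda t}\|w(t)\|_X$, the operator $\mathcal I\mathcal N'(V(z_0))$ therefore has norm at most
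\[
C\int_0^T\ee^{-\lambda r}r^{-\iota/\gamma}\,\dd r\le\frac12
\]
for a sufficiently large $\lambda$.
Hence $\|\partial_v\mathcal G(z_0,V(z_0))^{-1}\|\le2\ee^{\lambda T}$ on $X_T$.

We obtain holomorphic branches on discs of a uniform radius $\eta$.
By conjugation symmetry and local uniqueness, they are real for real $z$.
They consequently agree with $V$ on $[0,1]$, and with one another on overlaps.
Thus $V:\cU_\eta\to X_T$ is holomorphic and bounded by $M+1$.

\step{Step 2. Holomorphy near $0$ in the Barron norm.}
Put $Y:=\cB^{0,\iota}(T)$ and $\lambda_\xi:=1+|\xi|^\gamma$.
For $t\ge0$,
\[
\ee^{-\lambda_\xi t}=\int_\bR\ee^{\ii\tau t}\frac{\lambda_\xi\,\dd\tau}{\pi(\lambda_\xi^2+\tau^2)},\qquad
\mathcal I\big[\ee^{\ii(\tau t+\xi\cdot x)}\big]=\frac{\ee^{\ii\tau t}-\ee^{-\lambda_\xi t}}{\lambda_\xi+\ii\tau}\,\ee^{\ii\xi\cdot x}.
\]
The measure in the first formula has mass one, and $\la\xi\ra^\iota\le2\lambda_\xi$.
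It follows that
\[
\|\ee^{-t}P_tv_0\|_Y\le R,\qquad\|\mathcal IH\|_Y\le4\|H\|_{\cB^{0,0}(T)}.
\]
By \eqref{eq:products} and the power series of $\tilde F$ at the origin, $\mathcal N$ is a bounded holomorphic map from a small ball of $Y$ into $\cB^{0,0}(T)$.
The radius and the bound are again uniform.
Since $\partial_v\mathcal G(0,0)=I$, there is a bounded $Y$-valued branch through $(0,0)$ on a disc of uniform radius $r\le\eta$.
It coincides with $V$, by local uniqueness in $X_T\supset Y$.
Cauchy's estimate gives $\|V_k\|_Y\le Cr^{-k}$.

\step{Step 3. Continuation and sampling.}
Apply Lemma~\ref{lem:continuation} to $Y\hookrightarrow X_T$, and then Lemma~\ref{lem:sampling}.
The bound \eqref{eq:rate} is (ii).
\end{proof}

\subsection{Necessity of analyticity and exponential width}
The following lemma recovers compositions with a section of $F$ from the solution.

\begin{lem}\label{lem:recover}
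Let $g$ be a section of $F$.
Put $\delta:=1/2$ if $g(z)=F(a,p+z)$, and $\delta:=\min\{1,p\}/2$ if $g(z)=F(a+z,p)$.
Set $\beta:=\min\{1/2,1-\iota/\gamma\}$ and $\kappa_0:=\min\{1,T/2\}$.
There are $R,C$ with the following property.
For every real $W$ on $\bR^m$ with $\|W\|_{\cB^{s+3}}\le\delta$ and every $d\ge m+1$, there is a real $v_0$ on $\bR^d$ with $\|v_0\|_{\cB^s}\le R$ whose solution, for $\bfb=0$ and $c=f=0$, satisfies
\begin{equation}\label{eq:recover}
E_{2n}(g\circ W;Q^m)\le C\sqrt d\,\kappa^\beta+C\kappa^{-2}\Big(E_n\big(v;(0,T)\times Q^d\big)+n^{-1/2}\Big)
\end{equation}
for all $n\ge1$ and $0<\kappa\le\kappa_0$.
The constants $R,C$ are uniform for $(a,p)$ in bounded sets.
\end{lem}

\begin{proof}
Use the variables $(x_1,y)\in\bR^{1+m}$, the remaining ones being dummy variables.
In the two cases, set respectively
\[
v_0:=a+(p+W(y))\sin x_1,\qquad v_0:=a+W(y)+\big(p^2-|\nabla W(y)|^2\big)^{1/2}\sin x_1.
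\]
In the second case $\||\nabla W|^2\|_{\cB^{s+2}}\le p^2/4$ by \eqref{eq:products}, so the binomial series bounds the $\cB^{s+2}$ norm of the square root by $2p$.
In both cases, therefore, $\|v_0\|_{\cB^{s+2}}\le R$.
The function $H_0:=F(v_0,|\nabla v_0|)$ is bounded and Lipschitz with uniform constants.
At $x_1=0$ it equals $g(W(y))$.

Let $H(t):=F(v(t),|\nabla v(t)|)$, which is bounded by Lemma~\ref{lem:wellposed}.
Duhamel's formula and \eqref{eq:semigroup} give $\|v(t)-P_tv_0\|_X\le Ct^{1-\iota/\gamma}$.
Also $\|P_tv_0-v_0\|_X\le t\|v_0\|_{\cB^3}$.
Hence $\|H(t)-H_0\|_\infty\le Ct^\beta$.
Furthermore,
\[
\|P_tH_0-H_0\|_\infty\le C\,\bE\min\{1,|Y_t|\}\le C\,\bE|Y_t|^{\gamma/2}\le C\sqrt{dt}.
\]
Since $v(t)-P_tv_0=\int_0^tP_{t-r}H(r)\,\dd r$, we conclude that
\[
\big|t^{-1}(v(t)-P_tv_0)-g(W(y))\big|\le C\sqrt d\,\kappa^\beta\qquad\text{for }\kappa<t<2\kappa,\ |x_1|<\kappa.
\]
These values of $(t,x_1)$ form a set of relative measure $\kappa^2/T$.
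Apply \eqref{eq:slice} to $v$.
Each slice of $P_tv_0$ has $\cB^0$ norm at most $R$, so Lemma~\ref{lem:sampling} approximates it with $n$ further terms and error $2Rn^{-1/2}$.
Dividing by $t>\kappa$ gives \eqref{eq:recover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PDE}, remaining implications]
Clearly (ii) implies (iii).
Assume (iii), where we may take $\alpha\le1/2$.

\step{Step 1. Separate analyticity.}
In \eqref{eq:recover}, choose $d=m+1$ and $\kappa=\kappa_0n^{-\alpha/3}$.
Since $E_n$ is nonincreasing in $n$ and $g$ is bounded on $[-\delta,\delta]$, we obtain
\[
E_n(g\circ W;Q^m)\le Cm^{\nu+1}n^{-\alpha\beta/3}\qquad\text{for all }m,n\ge1.
\]
Proposition~\ref{prop:analytic}, with $s+3$ in place of $s$, shows that every section extends holomorphically to a disc about $0$.
For the sections $F(a,p+z)$, the radius and the bound are uniform on bounded sets of $(a,p)$.
For the sections $F(a+z,p)$, they are uniform for bounded $a$ and $p\in[1,2]$.

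\step{Step 2. Joint analyticity.}
We use Bernstein's classical argument for separately analytic functions.
Fix $a_0\in\bR$ and $P\ge2$.
By Step~1 there are a compact interval $I$ centered at $a_0$ and a bounded convex complex neighborhood $\cU$ of $[-P,P]$ with two properties.
First, the functions $F(a,\cdot)$, $a\in I$, are holomorphic and uniformly bounded on $\cU$; they depend continuously on $a$ by Vitali's theorem.
Second, the functions $F(\cdot,p)$, $p\in[1,2]$, are holomorphic and uniformly bounded in a fixed ellipse with foci at the endpoints of $I$.

Let $c_j(p)$ be the Chebyshev coefficients of $F(\cdot,p)$ on $I$.
By the first property, they are holomorphic and uniformly bounded on $\cU$.
By the second, they decay geometrically in $j$, uniformly on $[1,2]$.
The two-constants theorem in $\cU\setminus[1,2]$ then gives geometric decay on every compact subset of $\cU$.
Hence the Chebyshev series converges uniformly on a complex neighborhood of $I\times[-P,P]$, and its sum equals $F$ on $I\times[-P,P]$.
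This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Let $k$ be the largest even integer with $2k+1\le d$, so that $k\ge d/2-2$.
Take $W$ from Proposition~\ref{prop:corner}, with $s+3$ in place of $s$, and put $n:=2^{k-2}\ge2^{d/2-4}$.
For large $d$, Lemma~\ref{lem:recover} applies, and the left-hand side of \eqref{eq:recover} is at least $k^{-C_0}$.
Choose $\kappa=d^{-C_1}$, with $C_1$ so large that $C\sqrt d\,\kappa^\beta\le k^{-C_0}/2$.
Since $n^{-1/2}$ is exponentially small, \eqref{eq:recover} gives $E_n(v;(0,T)\times Q^d)\ge d^{-C}$.
The same bound holds for smaller widths.
\end{proof}

\subsection{Degeneration of the exponent}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that one exponent $\alpha$ works for all $R$.
Taking measures concentrated at one time gives
\[
E_n(S_tu;\mu)\le C(R)n^{-\alpha}\qquad\text{for }\|u\|_{\cB^s}\le R,
\]
uniformly in $t$ and $\mu$.
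Fix a real $\varphi\in\cB^s(\bR)$ and put $g_t(z):=S_t(z\varphi)(0)$.
Argue as for \eqref{eq:slowrate} and let $L\to\infty$.
For every $\delta>0$, this gives $E_n(g_t\circ W;Q^m)\le C(\delta)n^{-\alpha}$ whenever $\|W\|_{\cB^s}\le\delta$.
The number $\eta$ in Proposition~\ref{prop:analytic} does not depend on $\delta$.
Therefore each $g_t$ extends to an entire function, and these functions are locally bounded uniformly in $t\in[0,T]$.

Suppose that $F=F(a)$, and take $\varphi=1$.
On $\bR$, the map $g_t$ is the flow of $\dot a=F(a)$.
The identity $g_{t+r}=g_r\circ g_t$ extends to $\bC$, and Vitali's theorem shows that $g_r\to\mathrm{id}$ locally uniformly as $r\to0$.
The trajectories of two distinct complex points stay in some disc.
For small $r$ we have $|g_r'-1|<1$ on this disc, so $g_r$ is injective there.
Writing $g_t$ as an iterate of such a $g_r$ shows that the trajectories never meet.
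Thus $g_t$ is an injective entire function, and hence affine.
It follows that $F(a)=\lim_{t\downarrow0}(g_t(a)-a)/t$ is affine, contrary to the hypothesis.

Suppose that $\gamma=2$ and $F=\pm p^2$, and take $\varphi=\cos$.
The Cole--Hopf formula gives
\[
\ee^{\pm g_T(z)}=\bE\,\ee^{\pm z\cos Y_T}
\]
for real $z$, and hence for all complex $z$.
The right-hand side is therefore a zero-free entire function of exponential type, equal to $1$ at $0$.
By Hadamard's theorem it equals $\ee^{\lambda z}$ for some $\lambda$.
Then $\cos Y_T$ has variance zero, which is false.

The last assertion of the theorem follows from Lemma~\ref{lem:sampling}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKP} J.~Ackermann, A.~Jentzen, B.~Kuckuck, and J.~L. Padgett, \emph{Deep neural networks with ReLU, leaky ReLU, and softplus activation provably overcome the curse of dimensionality for space-time solutions of semilinear partial differential equations}, preprint, 2024.

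\bibitem{Barron} A.~R. Barron, \emph{Universal approximation bounds for superpositions of a sigmoidal function}, IEEE Trans. Inform. Theory \textbf{39} (1993), 930--945.

\bibitem{Barv} A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{CGHL} S.~Cao, R.~Guo, D.~Z. Huang, and N.~Liu, \emph{Operator Barron regularity for elliptic equations and application to neural operator approximation}, arXiv:2610.37101.

\bibitem{CHYZ} Z.~Chen, L.~Huang, M.~Yang, and S.~Zhou, \emph{Regularity of second-order elliptic PDEs in spectral Barron spaces}, arXiv:2602.19381.

\bibitem{CLL} Z.~Chen, J.~Lu, and Y.~Lu, \emph{On the representation of solutions to elliptic PDEs in Barron spaces}, NeurIPS, 2021.

\bibitem{CLSSS} J.-H. Choi, H.~Lim, J.~Seo, Y.-J. Sim, and C.~Song, \emph{Fractional parabolic partial differential equations in anisotropic spectral Barron spaces: regularity and neural approximation}, arXiv:2607.27781.

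\bibitem{CLT} M.~Choulli, S.~Lu, and H.~Takase, \emph{Heat equations in spectral Barron spaces}, arXiv:2608.26657.

\bibitem{CDS} A.~Cohen, R.~DeVore, and C.~Schwab, \emph{Analytic regularity and polynomial approximation of parametric and stochastic elliptic PDE's}, Anal. Appl. \textbf{9} (2011), 11--47.

\bibitem{CD} O.~Costin and G.~V. Dunne, \emph{Uniformization and constructive analytic continuation of Taylor series}, arXiv:2009.01962.

\bibitem{Dan} A.~Daniely, \emph{Depth separation for neural networks}, COLT, 2017.

\bibitem{EW} W.~E and S.~Wojtowytsch, \emph{Some observations on high-dimensional partial differential equations with Barron data}, arXiv:2012.01484.

\bibitem{ES} R.~Eldan and O.~Shamir, \emph{The power of depth for feedforward neural networks}, COLT, 2016.

\bibitem{FL} Y.~Feng and J.~Lu, \emph{Solution theory of Hamilton--Jacobi--Bellman equations in spectral Barron spaces}, arXiv:2503.18656.

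\bibitem{GKS} J.~Gilewicz, Yu.~V. Kryakin, and I.~A. Shevchuk, \emph{Boundedness by 3 of the Whitney interpolation constant}, J. Approx. Theory \textbf{119} (2002), 271--290.

\bibitem{GIJK} P.~Grohs, S.~Ibragimov, A.~Jentzen, and S.~Koppensteiner, \emph{Lower bounds for artificial neural network approximations: a proof that shallow neural networks fail to overcome the curse of dimensionality}, J. Complexity \textbf{77} (2023).

\bibitem{HKKR} H.~Helson, J.-P. Kahane, Y.~Katznelson, and W.~Rudin, \emph{The functions which operate on Fourier transforms}, Acta Math. \textbf{102} (1959), 135--157.

\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HJKN} M.~Hutzenthaler, A.~Jentzen, T.~Kruse, and T.~A. Nguyen, \emph{A proof that rectified deep neural networks overcome the curse of dimensionality in the numerical approximation of semilinear heat equations}, Partial Differ. Equ. Appl. \textbf{1} (2020).

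\bibitem{JW} S.~Ji and X.~Wang, \emph{Variable-coefficient parabolic equations and finite-horizon Hamilton--Jacobi--Bellman equations in augmented spectral Barron spaces}, arXiv:2609.00529.

\bibitem{LGMRA} H.~Lee, R.~Ge, T.~Ma, A.~Risteski, and S.~Arora, \emph{On the ability of neural nets to express distributions}, arXiv:1702.07028.

\bibitem{MLLR} T.~Marwah, Z.~C. Lipton, J.~Lu, and A.~Risteski, \emph{Neural network approximations of PDEs beyond linearity: a representational perspective}, ICML, 2023.

\bibitem{NW} N.~Nisan and A.~Wigderson, \emph{Lower bounds on arithmetic circuits via partial derivatives}, Comput. Complexity \textbf{6} (1996/97), 217--234.

\bibitem{Rudin} W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{Sch} H.~Schaeffer, \emph{Neural network approximation and structural complexity of semilinear PDEs with lower bounds}, arXiv:2610.40384.

\bibitem{Sendov} B.~Sendov, \emph{On the theorem and constants of H.~Whitney}, Constr. Approx. \textbf{3} (1987), 1--11.

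\bibitem{She} A.~A. Sherstov, \emph{The pattern matrix method}, SIAM J. Comput. \textbf{40} (2011), 1969--2000.

\bibitem{Woj} S.~Wojtowytsch, \emph{Elliptic regularity theory in Barron spaces and applications to the Deep Ritz method}, arXiv:2607.25100.

\end{thebibliography}

\end{document}
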